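\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[Continuous biorthogonality for $BC_n$]
{Continuous elliptic biorthogonality for the root system $BC_n$ and its range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Spiridonov's continuous biorthogonality of the elliptic hypergeometric function to integrals of every order on the root system $BC_n$, and prove it as an identity between bounded operators on an $L^2$-space of the torus. The underlying transformation is built from Rains' interpolation kernel and depends on a coupling $t$. For $n\ge2$, incommensurate bases $p,q$ and a regular weight, we find all $t$ for which its inversion formula is true. They form the annulus $|pq|<|t|<1$ together with an explicit discrete set. For real $p,q,t$ we obtain a Plancherel theorem.
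\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Connection coefficients between two bases of a function space are biorthogonal, and many special functions, including the elliptic $6j$-symbols \cite{ros}, arise in this way. When the bases carry a continuous label, this principle has to be supported by a completeness theorem. The set of parameters for which it holds then becomes a question of analysis.

Spiridonov \cite{spi} showed that the $V$-function, the elliptic counterpart of the Gauss function, is a connection coefficient of this kind. He obtained its biorthogonality by a formal limit leading to a delta function. He also proposed to extend the result to the integrals $I^{(m)}$ of higher order, and conjectured that his basis vectors have analogues for the root system $BC_n$.

The univariate inversion formula behind this result was proved by Spiridonov and Warnaar \cite{sw} for functions holomorphic in an annulus, with $\max(|p|,|q|)<|c|^2<1$ in the notation below. Their multivariate inversions have different kernels, of type I. The conjectured $BC_n$ basis vectors are supplied by the interpolation kernel of Rains \cite{rai:ker}, which contains a new parameter $t$. Rains studied the associated Fourier transformation by means of formal difference operators \cite{rai:ker,rai:daha}. Bottini, Hwang, Pasquetti and Sacchi \cite{bhps}, building on \cite{sv}, derived a delta-function relation for this kernel by following colliding poles in a regularized integral. Thus the formal shape of the inversion formula is known. Our subject is whether, and for which $t$, it is true for operators on the torus. Plancherel theorems for the related hyperbolic transform of type $A$ were proved in \cite{bdkk,bk}.

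In Sect.~2 we state the main theorem and deduce biorthogonality and completeness for all ranks $n$ and all orders $m$. For $n\ge2$ the inversion formula turns out to be false in general. It holds for $|pq|<|t|<1$, and outside this annulus it survives only at isolated points, such as $t=\pm q^{-1/2}$ for $0<p^2<q<1$.

Sect.~3 describes the poles and some zeros of the kernel. In Sect.~4 we use them to construct the transformation as a bounded singular integral operator. In Sect.~5 we prove the inversion formula from the generalized eigenvalue problem. As in a classical proof of Fourier inversion, we show that a product of two transformations commutes with sufficiently many multiplication operators. Sect.~6 proves that the formula fails in the remaining cases. In Sect.~7 we continue it to the largest possible annulus in the parameter $c$ and list the questions left open.

We now fix the notation. Let $0<|p|,|q|<1$ and $\Lambda=\{p^jq^k:j,k\ge0\}$. The bases are \emph{incommensurate} if $p^jq^k\ne1$ for all $(j,k)\in\Z^2\setminus\{0\}$. Put
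$$
(z;p,q)=\prod_{j,k\ge0}(1-zp^jq^k),\quad
\Gamma(z)=\frac{(pq/z;p,q)}{(z;p,q)},\quad
\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,
$$
and $\kappa=(p;p)_\infty(q;q)_\infty$. Then
$$
\Gamma(qz)=\theta(z;p)\Gamma(z),\qquad \Gamma(z)\Gamma(pq/z)=1,\qquad
\lim_{z\to1}(1-z)\Gamma(z)=\kappa^{-1}.
$$
Several arguments, or signs $\pm$, denote a product. The integrals of \cite{spi} are
$$
I^{(m)}(t_1,\dots,t_{2m+6})=\frac\kappa2\int_\T
\frac{\prod_r\Gamma(t_rz^\pm)}{\Gamma(z^{\pm2})}\,d\mu(z),
\qquad \prod_rt_r=(pq)^{m+1},
$$
and $V=I^{(1)}$. Here $\T$ is the unit circle and $d\mu=\prod_jdz_j/(2\pi iz_j)$.

A function of $z=(z_1,\dots,z_n)$ is \emph{symmetric} if it is invariant under the group $W$ of permutations and inversions of the variables. We write $z'=(z_1,\dots,z_{n-1})$, $\tilde t=pq/t$ and $A_\rho=\{u:\rho<|u|<1/\rho\}$. For a list $\bfa=(a_1,a_2,\dots)$ and $u\in\C^*$ we set
$$
\gamma_\bfa(z)=\prod_{i,r}\Gamma(a_rz_i^\pm),\qquad
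\vt_u(z)=\prod_i\theta(uz_i^\pm;p).
$$

\section{Biorthogonal functions of $n$ variables}

The elliptic Selberg density is $\Delta_n=G_n\Delta^D_n$, where
\begin{gather*}
\Delta_n^D(z)=\frac{\kappa^n}{2^nn!}\prod_i\frac1{\Gamma(z_i^{\pm2})}
\prod_{i<j}\frac1{\Gamma(z_i^\pm z_j^\pm)},\qquad
G_n(z)=\Gamma(t)^n\prod_{i<j}\Gamma(tz_i^\pm z_j^\pm).
\end{gather*}
We omit the index $n$ when possible. We call $t$ \emph{regular} if $\Gamma(tu)$ has neither zeros nor poles on $|u|=1$. This excludes a discrete set of values of $|t|$. For regular $t$, let $\cH_n$ be the space of symmetric functions in $L^2(\T^n,|\Delta|d\mu)$. It carries the bounded nondegenerate bilinear form
$$
\langle f,g\rangle=\int_{\T^n}fg\,\Delta\,d\mu .
$$

The interpolation kernel is given by $K^{(0)}=1$ and the recursion \cite[Lemma 2.15]{rai:ker}
\begin{multline}\label{rec}
K_c^{(n)}(x;y)=\frac{\prod_{j=1}^n\Gamma(cx_j^\pm y_n^\pm)}{\Gamma(c^2)G_n(x)}\\
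\times\int_{\T^{n-1}}K^{(n-1)}_{ct^{-1/2}}(z;y')
\prod_{i=1}^{n-1}\frac{\prod_{j=1}^n\Gamma(t^{1/2}x_j^\pm z_i^\pm)}
{\Gamma(t^{1/2}cy_n^\pm z_i^\pm)}\,\Delta^D_{n-1}(z)\,d\mu(z),
\end{multline}
at first for $x,y\in\T^n$, $|t|<1$, small $c$ and still smaller $p$. In particular,
\begin{align}
K_c^{(1)}(x;y)&=\Gamma(cx^\pm y^\pm)/\Gamma(t,c^2),\nonumber\\
K_c^{(2)}(x;y)&=\frac{\Gamma(cx_1^\pm y_2^\pm,cx_2^\pm y_2^\pm)}
{\Gamma(t)^3\Gamma(c^2,c^2/t,tx_1^\pm x_2^\pm)}\,
V\Big(t^{1/2}x_1^\pm,t^{1/2}x_2^\pm,\frac{cy_1^\pm}{t^{1/2}},
\frac{pq\,y_2^\pm}{ct^{1/2}}\Big).\label{K2}
\end{align}
Among the arguments of $V$ and $I^{(m)}$, the symbol $ax^\pm$ stands for the pair $ax,a/x$. We take the following four facts from \cite[Sects.~2 and 3]{rai:ker}.

\smallskip
(K1) The kernel is meromorphic for $0<|p|,|q|<1$, $c,t\in\C^*$ and $x,y\in(\C^*)^n$. It is symmetric in $x$ and in $y$, and invariant under $x\leftrightarrow y$ and under $p\leftrightarrow q$. Replacing $t$ by $\tilde t$ multiplies it by $G(x)G(y)$.

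(K2) For generic $p,q,t,c$, the function
$$
\hat K_c(x;y)=K_c(x;y)\prod_{i,j}(cx_i^\pm y_j^\pm;p,q)
\prod_{i<j}(\tilde tx_i^\pm x_j^\pm,\tilde ty_i^\pm y_j^\pm;p,q)
$$
is holomorphic in $x,y$ \cite[Theorem 3.7]{rai:ker}.

(K3) One has $K_{t^{1/2}}(x;y)=\prod_{i,j}\Gamma(t^{1/2}x_i^\pm y_j^\pm)/(G(x)G(y))$. If $a,b,c,d,t,\tilde t$ lie in the open unit disc, $abc^2d^2=pq$ and $x,y\in\T^n$, then
\begin{equation}\label{braid}
\langle K_c(x;\cdot),\gamma_{a,b}K_d(y;\cdot)\rangle
=\gamma_{ca,cb}(x)\,\gamma_{da,db}(y)\,K_{cd}(x;y).
\end{equation}

(K4) For $\ve\in\{\pm1\}^n$ write $z^\ve=(z_i^{\ve_i})_i$. On symmetric functions define
$$
D_{c,u}f(z)=\sum_{\ve}\bigg[
\prod_i\frac{\theta(uw_i/c,\,pw_i/cu;p)}{\theta(w_i^2;p)}
\prod_{i<j}\frac{\theta(tw_iw_j;p)}{\theta(w_iw_j;p)}\,f(q^{1/2}w)\bigg]_{w=z^\ve}.
$$
The kernel solves the generalized eigenvalue problem
\begin{equation}\label{gevp}
D_{c,u}K_{q^{1/2}c}(\cdot\,;y)=\vt_u(y)\,K_c(\cdot\,;y).
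\end{equation}

We shall see that for fixed $p,q$ and regular $t$ each $\hat K^{(k)}$ is a meromorphic function of $(c,x,y)$ whose poles depend on $c$ alone. Let $\cP\subset\C^*$ be the discrete set of these poles for $k\le n$. For $|c|<1$, $c\notin\cP$, put
$$
\cF_cf(x)=\langle K_c(x;\cdot),f\rangle,\qquad f\in\cH_n .
$$
We call a regular $t$ \emph{admissible} if either $|pq|<|t|<1$, or the bases are incommensurate and there are integers $k,l\ge0$ with
\begin{equation}\label{disc}
p^{-k}q^{-l}\in\{t^2,\tilde t^{\,2}\},\qquad |p|^{k+2}<|q|^l,\qquad |q|^{l+2}<|p|^k .
\end{equation}

\begin{theorem}\label{main}
Let $n\ge1$ and let $t$ be regular.

\textup{(i)} The operators $\cF_c$ extend to a strongly continuous family of bounded operators on $\cH_n$, defined for $0<|c|\le1$, $c\notin\cP$. If $|pq|<|t|<1$, then $\cP$ lies in the disc $|c|\le|pq|^{1/2}$.

\textup{(ii)} If $t$ is admissible, $|c|=1$ and $c^{\pm1}\notin\cP$, then
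\begin{equation}\label{inv}
\cF_c\,\cF_{1/c}=1 .
\end{equation}

\textup{(iii)} Let $n\ge2$, let the bases be incommensurate, and suppose that $t$ is not admissible. Then \eqref{inv} fails for every $c\in\T$ with $c^2\ne1$ and $c^{\pm1}\notin\cP$.

\textup{(iv)} If $t$ is admissible, $\{\bar p,\bar q\}=\{p,q\}$ and $\bar t\in\{t,\tilde t\}$, then $\cP\cap\T=\emptyset$ and $\cF_c$ is unitary for every $c\in\T$.
\end{theorem}

The reality conditions in (iv) are the elliptic versions of those in \cite{bk}. For incommensurate $p,q\in(0,1)$ there are infinitely many isolated unitary values of $t$: take $t=\pm p^{-k/2}q^{-l/2}$ with $k$ odd and $l=\lfloor k\log p/\log q\rfloor$.

The theorem is proved in Sects.~3--6. First we draw the consequences for biorthogonal functions. The basis vectors, labelled by $x$, are $\gamma_\bfa(z)K_c(z;x)$. Their overlaps are the functions
$$
R(c,d;\bfa|x,y)=\int_{\T^n}K_c(x;z)\,\gamma_\bfa(z)\,K_d(z;y)\,\Delta(z)\,d\mu(z).
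$$
For $n=1$, $\bfa=(a_1,\dots,a_{2m+2})$ and $c^2d^2\prod_ra_r=(pq)^{m+1}$ we have
$$
R(c,d;\bfa|x,y)=I^{(m)}(cx^\pm,dy^\pm,\bfa)/\Gamma(t,c^2,d^2).
$$
The case $n=m=1$ is, up to normalization, the $R$-function of \cite{spi}.

The function $R$ is the kernel of the operator $\cR(c,d;\bfa)=\cF_c\gamma_\bfa\cF_d$; for $n=1$ such products appear in \cite{ds}. If $|pq|<|a_r|<1$ for all $r$, then $\gamma_\bfa$ is bounded on $\T^n$ and has the bounded inverse $\gamma_{\tilde\bfa}$, where $\tilde a_r=pq/a_r$. Theorem \ref{main} therefore gives the connection formula, the self-reproducing property and the biorthogonality in the following form.

\begin{corollary}
Let $t$ be admissible, let $c^{\pm1},d^{\pm1},e^{\pm1}\in\T\setminus\cP$, and let $\bfa,\bfb$ be finite lists of points of the annulus $|pq|<|a|<1$. Then, on $\cH_n$,
\begin{gather*}
\gamma_\bfb\cF_d=\gamma_\bfa\cF_c\,\cR(c^{-1},d;\tilde\bfa,\bfb),\qquad
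\cR(c,d;\bfa)\,\cR(d^{-1},e;\bfb)=\cR(c,e;\bfa,\bfb),\\
\cR(c,d;\bfa)\,\cR(d^{-1},c^{-1};\tilde\bfa)
=\cR(d^{-1},c^{-1};\tilde\bfa)\,\cR(c,d;\bfa)=1 .
\end{gather*}
Under the conditions of Theorem \ref{main}\textup{(iv)}, the operator $\cR(c,d;\bfa)$ is unitary whenever $\bar\bfa$ is a permutation of $\tilde\bfa$.
\end{corollary}

Each operator here is a strong limit of convergent integral operators, and this gives the delta functions of \cite{spi} their meaning. By \eqref{K2}, the case $n=2$ of Theorem \ref{main} is a biorthogonality of the $V$-function itself in two continuous variables.

\section{Poles and zeros of the interpolation kernel}

By (K1), the substitution $t\to\tilde t$ multiplies $\hat K$ by $\Gamma(t)^{2n}$ and replaces $\cF_c$ by $G\cF_cG^{-1}$. Multiplication by $G$ is a unitary map between the two Hilbert spaces. Hence we may assume from now on that
$$
t\ \text{is regular and}\ |\tilde t|<1 .
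$$

\begin{lemma}\label{poles}
\textup{(a)} For fixed $p,q,t$ the function $\hat K^{(n)}$ is meromorphic in $(c,x,y)$, and its poles depend on $c$ alone.

\textup{(b)} If $|t|<1$, it has no poles with $|c|>|pq|^{1/2}$.

\textup{(c)} If $n\ge2$, the bases are incommensurate, and both $\lambda$ and $\lambda^{-1}$ lie in $t\Lambda$, then $\hat K^{(n)}$ vanishes for $y_1=\lambda y_2$.
\end{lemma}

\begin{proof}
(a) By (K2), the polar set of $\hat K^{(n)}$ in the space of all variables is $Z_n\times(\C^*)^{2n}$, where $Z_n$ is a hypersurface in the space of $(p,q,t,c)$. We show by induction that $Z_n$ does not contain the line on which $p,q,t$ take the given values. Up to factors free of $z$, the integrand in \eqref{rec} is
$$
\frac{H(z)}{\prod_{i<j}(\tilde tz_i^\pm z_j^\pm;p,q)\prod_{i,r}(u_rz_i^\pm;p,q)} .
$$
Here $H$ is $\hat K^{(n-1)}_{ct^{-1/2}}(z;y')$ times a holomorphic function, and the $u_r$ are
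$$
t^{1/2}x_j^{\pm1}\ (j\le n),\qquad ct^{-1/2}y_j^{\pm1}\ (j<n),\qquad
pq\,c^{-1}t^{-1/2}y_n^{\pm1}.
$$
These are the poles of a type II integral with coupling $\tilde t$. Such an integral continues holomorphically to all points where
\begin{equation}\label{nopinch}
u_ru_s\tilde t^{\,j}\notin\Lambda^{-1}\quad\text{for all $r,s$ and all $j\ge0$},
\end{equation}
by replacing $\T$ with a contour $\cC=\cC^{-1}$ that encloses the sets $u_r\Lambda$ and $\tilde t\Lambda\cC$; see \cite[Sect.~10]{rai:trans}. The only products $u_ru_s$ independent of $c,x,y$ are equal to $t$. For them \eqref{nopinch} holds, since $t$ is regular and $|t\tilde t^{\,j}|<1$ for $j\ge1$. So the kernel is holomorphic at the given $p,q,t$ and generic $c,x,y$.

(b) Let $|pq|^{1/2}<|c_0|<1$. Choose $d$ with $|c_0|<|d|<1$ and $d,c_0/d\notin\cP$. Apply \eqref{braid} to $K_{c/d}$ and $K_d$ with $a=b=(pq)^{1/2}/c$. Near $c=c_0$ the left side is holomorphic, and the gamma factors on the right are finite and nonzero on the torus. Hence $c_0$ is not a pole. By \eqref{gevp}, if $q^{1/2}c_0$ is not a pole, then neither is $c_0$. This covers $|c_0|\ge1$.

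(c) We have $t^2\in\Lambda^{-1}$. If $t$ belonged to $p^\Z q^\Z$, incommensurability would give $t\in\Lambda^{-1}$, contrary to regularity. So $t$ and $\lambda$ define the same element of order two in $\C^*/p^\Z q^\Z$.

Let $n=2$. By (K1) we may consider a generic point of the divisor $x_1=\lambda x_2$ in \eqref{K2}. There $1/\Gamma(tx_1^\pm x_2^\pm)$ has a double zero. The poles of the integrand of $V$ that can collide are those of the four families
$$
t^{1/2}x_1\Lambda,\quad t^{-1/2}x_2\Lambda^{-1};\qquad
t^{1/2}x_2\Lambda,\quad t^{-1/2}x_1\Lambda^{-1},
$$
and their reciprocals. On the divisor, the first two families lie in one coset of $p^\Z q^\Z$ and the last two in another. Each family consists of simple poles. So at most two simple poles meet at any point, and $V$ has at most a simple pole on the divisor. Thus $K^{(2)}$ vanishes there.

For $n\ge3$, condition \eqref{nopinch} holds at a generic point of $y_1=\lambda y_2$, and $H$ vanishes there by induction. The factors free of $z$ are finite, because $\tilde t\lambda^{\pm1}\in pq\Lambda$.
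\end{proof}

Next we compute a residue. Put
$$
C(u;z')=\Gamma(u^2)\prod_{i<n}\frac{\Gamma(uz_i^\pm)}{\Gamma(tuz_i^\pm)},
$$
so that
\begin{equation}\label{Dfac}
\Delta_n(z)=\frac{\kappa\Gamma(t)}{2n}\,\frac{\Delta_{n-1}(z')}{C(z_n;z')\,C(z_n^{-1};z')}.
\end{equation}
The value of $K_{t^{1/2}}$ in (K3) turns \eqref{rec} into
\begin{multline*}
K^{(n)}_c(x;y)=\frac{\prod_{j\le n}\Gamma(cx_j^\pm y_n^\pm)}
{\Gamma(t,c^2)\prod_{j<n}\Gamma(tx_n^\pm x_j^\pm)}\\
\times\Big\langle K^{(n-1)}_{t^{1/2}}(x';z),\
\prod_{i<n}\frac{\Gamma(t^{1/2}x_n^\pm z_i^\pm)}{\Gamma(t^{1/2}cy_n^\pm z_i^\pm)}\,
K^{(n-1)}_{ct^{-1/2}}(y';z)\Big\rangle .
\end{multline*}
For small $p$ we can move $y_n$ to $cx_n$ without changing the contour. The product over $i$ then becomes $\gamma_{a,b}(z)$ with $a=t^{1/2}x_n$ and $b=pq/(t^{1/2}c^2x_n)$. By \eqref{braid}, the bracket equals
$$
\prod_{i<n}\frac{\Gamma(tx_nx_i^\pm,\,y_ny_i^\pm)}{\Gamma(c^2x_nx_i^\pm,\,ty_ny_i^\pm)}\;
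K_c^{(n-1)}(x';y').
$$
Cancelling the common factors, we find
\begin{equation}\label{res}
\lim_{y_n\to cx_n}\Big(1-\frac{cx_n}{y_n}\Big)K_c^{(n)}(x;y)
=\frac{C(x_n^{-1};x')\,C(cx_n;y')}{\kappa\Gamma(t)}\,K_c^{(n-1)}(x';y').
\end{equation}
This identity extends to all our parameters by analytic continuation. By symmetry it gives the residues at all the poles $cx_i^{\pm1}y_j^{\pm1}=1$.

\section{Boundary values of the integral operator}

Let $\delta(z)=\prod_i(z_i-z_i^{-1})\prod_{i<j}(z_i+z_i^{-1}-z_j-z_j^{-1})$, and put
$$
k_n(x,y)=\delta(x)\delta(y)K^{(n)}_c(x;y).
$$
Since $t$ is regular, we can fix $\rho<1$ so close to $1$ that the following holds in all ranks up to $n$, when $c$ and all the variables lie in the closure of $A_{\rho^2}$. The functions
\begin{equation}\label{units}
\Delta(z)/\delta(z)^2,\qquad \delta(z)\,C(z_n^{\pm1};z')/\delta(z')
\end{equation}
are holomorphic and nonzero, and for $c\notin\cP$ the only poles of $k_n$ come from the factors $1-cx_i^{\pm1}y_j^{\pm1}$. In particular, $f\mapsto\delta f$ is an isomorphism of $\cH_n$ onto the antisymmetric part of $L^2(\T^n,d\mu)$.

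By a \emph{matching} we mean a set $M$, possibly empty, of quadruples $(i,j,\ve,\ve')$ with $\ve,\ve'=\pm1$, in which no $i$ and no $j$ is repeated.

\begin{lemma}\label{pf}
There are functions $h_M$, holomorphic for $c\in A_\rho\setminus\cP$ and $x,y\in A_\rho^n$, such that
$$
k_n(x,y)=\sum_Mh_M(c,x,y)\prod_{(i,j,\ve,\ve')\in M}\frac1{1-cx_i^\ve y_j^{\ve'}} .
$$
\end{lemma}

\begin{proof}
We may take $c,x$ generic, so that the $4n$ points $c^{\pm1}x_i^{\pm1}\in A_{\rho^2}$ are distinct. Let $Q_j$ be the Cauchy integral over $\partial A_{\rho^2}$ in the variable $y_j$. These operators commute, and $1-Q_j$ takes the sum of the principal parts in $y_j$. Write
$$
k_n=\sum_{J\subset\{1,\dots,n\}}\ \prod_{j\notin J}Q_j\prod_{j\in J}(1-Q_j)\,k_n .
$$
By \eqref{res} and \eqref{units}, the principal part of $k_n$ at $cx_i^\ve y_j^{\ve'}=1$ is a product of three factors: $(1-cx_i^\ve y_j^{\ve'})^{-1}$, a holomorphic function, and $k_{n-1}$ with $x_i$ and $y_j$ omitted. We iterate this for $j\in J$. The result is a sum over the matchings whose set of second indices is $J$. Each term has the required denominator, a holomorphic factor, and a factor $k_{n-|J|}$ in the unmatched variables. The last factor has no poles when the unmatched $y_j$ lie on $\partial A_{\rho^2}$. Hence $\prod_{j\notin J}Q_j$ produces holomorphic coefficients.
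\end{proof}

The integral operator on $L^2(\T^n,d\mu)$ with kernel $\prod_M(1-cx_i^\ve y_j^{\ve'})^{-1}$ kills some monomials. It sends the others to distinct monomials multiplied by nonnegative powers of $c$. It is therefore a contraction, strongly continuous up to $|c|=1$. The Laurent coefficients of $h_M$ in $x,y$ decay exponentially, locally uniformly in $c$. Summing over them, we see that $\cF_c$ extends to a locally bounded, strongly continuous family for $0<|c|\le1$, $c\notin\cP$. Together with Lemma \ref{poles}(b), this proves Theorem \ref{main}(i). The relation $\langle\cF_cf,g\rangle=\langle f,\cF_cg\rangle$ persists for $|c|=1$.

Rapid oscillation in one variable lowers the rank. For $g\in\cH_{n-1}$ and $N\ge1$ put
$$
J_Ng(z)=\sum_{i=1}^n\sum_{\ve=\pm1}z_i^{\ve N}\,C(z_i^{-\ve};z_{\hat\imath})\,g(z_{\hat\imath}),
$$
where $z_{\hat\imath}$ is $z$ without $z_i$. We set $\cH_0=\C$ and $\cF^{(0)}_c=1$. By \eqref{units}, the maps $J_N:\cH_{n-1}\to\cH_n$ are uniformly bounded. For a bounded symmetric function $h$, the Riemann--Lebesgue lemma removes the cross terms in the norm and gives
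\begin{equation}\label{RL}
\lim_{N\to\infty}\|hJ_Ng\|^2=2n\int_{\T^n}|h(z)\,C(z_n^{-1};z')\,g(z')|^2\,|\Delta_n|\,d\mu .
\end{equation}

\begin{lemma}\label{cluster}
If $c\in\T\setminus\cP$, then $\|\cF_c^{(n)}J_Ng-c^NJ_N\cF_c^{(n-1)}g\|\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Fix $r\in(\rho,1)$, and first move $c$ slightly into the unit disc. By symmetry and \eqref{Dfac},
$$
\cF_cJ_Ng(x)=\kappa\Gamma(t)\int_{\T^n}K_c(x;z)\,
\frac{z_n^N\,g(z')\,\Delta_{n-1}(z')}{C(z_n;z')}\,d\mu(z).
$$
Shrink the $z_n$-contour to $|z_n|=r$. By \eqref{res}, the residues at $z_n=cx_i^{\pm1}$ add up to $c^NJ_N\cF_cg(x)$. The remaining integral, multiplied by $\delta(x)$, has the form
$$
\int_{|z_n|=r}z_n^N\int_{\T^{n-1}}k_n(x,z)\,\omega(z)\,\delta(z')g(z')\,d\mu(z),
$$
where $\omega$ is holomorphic by \eqref{units}. Insert Lemma \ref{pf}. The factors containing $z_n$ are now bounded, and the others define contractions as above. So the remainder has norm $O(r^N)\|g\|$, uniformly as $c$ returns to the circle.
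\end{proof}

Put $X^{(n)}=\cF_c^{(n)}\cF_{1/c}^{(n)}$ for $c^{\pm1}\in\T\setminus\cP$. Two applications of the lemma yield
\begin{equation}\label{XJ}
\|X^{(n)}J_Ng-J_NX^{(n-1)}g\|\to0,\qquad N\to\infty .
\end{equation}

\section{The generalized eigenvalue problem and inversion}

Let $B=\{\lambda\in t\Lambda:|\lambda|>1\}$, a finite set, and consider the condition
\begin{equation}\label{star}
\lambda^{-1}\in t\Lambda\quad\text{for every }\lambda\in B .
\end{equation}
It is empty if $|t|<1$. Let $|t|>1$ and let the bases be incommensurate. Then $t\in B$, so \eqref{star} forces $t^2=p^{-k}q^{-l}$ with $k,l\ge0$. In that case the inverse of $tp^iq^j$ is $tp^{k-i}q^{l-j}$, which lies in $t\Lambda$ exactly when $i\le k$ and $j\le l$. So \eqref{star} says that $|tp^{k+1}|<1$ and $|tq^{l+1}|<1$. These are the inequalities in \eqref{disc}. Thus, in both cases, \eqref{star} is equivalent to admissibility. We assume in this section that $t$ is admissible.

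Define
$$
\psi(w)=\frac{(\tilde tw^\pm;p,q)}{\prod_{\lambda\in B}(1-\lambda w)(1-\lambda/w)},\qquad
\Psi(z)=\prod_{i<j}\psi(z_iz_j)\,\psi(z_i/z_j).
$$
The function $\psi$ is holomorphic and nonzero near $\T$, and
$$
\chi(w):=\frac{\Gamma(tw)}{\psi(w)}
=\frac{\prod_{\lambda\in B}(1-\lambda w)(1-\lambda/w)}{(tw,\tilde tw;p,q)}
$$
is holomorphic for $0<|w|\le1$. By \eqref{star} and Lemma \ref{poles},
\begin{equation}\label{hol}
\Psi(x)\Psi(y)K_c(x;y)\prod_{i,j}(cx_i^\pm y_j^\pm;p,q)
\quad\text{is holomorphic for }c\notin\cP .
\end{equation}
This is the only place where \eqref{star} enters the proof.

Let $\cM$ be the space of symmetric meromorphic $f$ such that $\Psi f$ is holomorphic near the set $|q|^{1/2}\le|z_i|\le|q|^{-1/2}$. It is dense in $\cH_n$. Put $c^*=q^{-1/2}/c$.

\begin{lemma}\label{adj}
For $f,g\in\cM$, the function $\Delta\cdot D_{c,u}f$ is holomorphic near $\T^n$, and
$\langle D_{c,u}f,g\rangle=\langle f,D_{c^*,u}g\rangle$.
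\end{lemma}

\begin{proof}
The term $\ve=(1,\dots,1)$ of $g\,\Delta\,D_{c,u}f$ is
\begin{equation}\label{term}
\Omega(z)\,f(q^{1/2}z)\,g(z)\prod_i\theta(uz_i/c,\,pz_i/cu;p),
\end{equation}
where, up to a constant factor,
$$
\Omega(z)=\prod_{i\le j}\theta\Big(\frac1{z_iz_j};q\Big)
\prod_{i<j}\Gamma\Big(qtz_iz_j,\frac t{z_iz_j}\Big)
\frac{\Gamma(t(z_i/z_j)^\pm)}{\Gamma((z_i/z_j)^\pm)} .
$$
The other terms arise from this one by inverting variables. Consider the tori $|z_1|=\dots=|z_n|=r$ with $1\le r\le|q|^{-1/2}$. On them the ratios $z_i/z_j$ stay on $\T$. The gamma functions of $z_iz_j$ combine with the factors $1/\Psi$ of $f$ and $g$ into $\chi(qz_iz_j)\chi(1/z_iz_j)$. Hence \eqref{term} is holomorphic near all these tori. Taking $g=1/\Psi$ and $r=1$ gives the first assertion.

For the second, move the contour to $r=|q|^{-1/2}$ and substitute $z_i\to q^{-1/2}/z_i$. This preserves $\Omega$ and exchanges the roles of $f$ and $g$. Since $\theta(p/w;p)=\theta(w;p)$, it replaces $c$ by $c^*$ in the theta functions.
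\end{proof}

We now continue $\cF_cf$ in $c$ by integrating by parts, in the manner of Bernstein's continuation of complex powers. Until further notice $c$ avoids a discrete set, so that all kernels below are defined. Let $f\in\cM$, $|c|<1$ and $x\in\T^n$. By \eqref{hol} we have $K_{q^{1/2}c}(x;\cdot)\in\cM$. Hence \eqref{gevp} and Lemma \ref{adj} give
\begin{equation}\label{step}
\vt_u(x)\,\cF_cf(x)=\langle K_{q^{1/2}c}(x;\cdot),D_{c^*,u}f\rangle .
\end{equation}
For each $x$ there is a $u$ with $\vt_u(x)\ne0$. Therefore \eqref{step} continues $\Psi\,\cF_cf$ holomorphically to the domain
$$
|c|<|q|^{-1/2},\qquad x\in A_{|q^{1/2}c|}^n .
$$
In particular, $\cF_cf\in\cM$ for $|c|<1$. For $|c|=1$ the continuation agrees with the operator of Sect.~4, by continuity. Applying \eqref{gevp} in the variable $x$ under the integral sign, we also get
\begin{equation}\label{intertw}
\cF_c(\vt_uf)=D_{c,u}\,\cF_{q^{1/2}c}f\quad\text{on }\T^n,
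\end{equation}
first for $|c|<1$ and then, by continuation, for $|c|<|q|^{-1/2}$.

For $f,g\in\cM$ the function $\beta_c(f,g)=\langle\cF_cf,\cF_{1/c}g\rangle$ is meromorphic in the annulus $|q|^{1/2}<|c|<|q|^{-1/2}$. Let $1<|c|<|q|^{-1/2}$. Then $c^*$ lies in the same range, $q^{1/2}c^*=1/c$, and both $\cF_{q^{1/2}c}f$ and $\cF_{1/c}g$ belong to $\cM$. From \eqref{intertw} and Lemma \ref{adj},
\begin{align*}
\beta_c(\vt_uf,g)&=\langle D_{c,u}\cF_{q^{1/2}c}f,\cF_{1/c}g\rangle
=\langle\cF_{q^{1/2}c}f,D_{c^*,u}\cF_{q^{1/2}c^*}g\rangle\\
&=\langle\cF_{q^{1/2}c}f,\cF_{c^*}(\vt_ug)\rangle=\beta_{q^{1/2}c}(f,\vt_ug).
\end{align*}
Thus $\beta_c(\vt_uf,\vt_vg)$ is symmetric in $u$ and $v$, and this remains true throughout the annulus. On the unit circle $\beta_c(f,g)=\langle f,X^{(n)}g\rangle$. By density of $\cM$ and strong continuity in $c$,
$$
\vt_u\,X^{(n)}\,\vt_v=\vt_v\,X^{(n)}\,\vt_u\qquad\text{whenever }c^{\pm1}\in\T\setminus\cP .
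$$

Take $v=p^{1/2}$, so that $\vt_v$ has no zeros on $\T^n$. Then $X^{(n)}$ commutes with multiplication by all the functions $\vt_u/\vt_v$. By Fuglede's theorem it also commutes with their complex conjugates. These functions separate the points of $\T^n/W$, because the zeros of $u\mapsto\vt_u(z)$ on $\T$ are the $z_i^{\pm1}$, with multiplicities. By the Stone--Weierstrass theorem, $X^{(n)}$ commutes with all continuous symmetric multipliers. So it is multiplication by a bounded symmetric function $h$.

By induction on $n$ we may assume $X^{(n-1)}=1$. Then \eqref{XJ} gives $\|(h-1)J_N1\|\to0$, and \eqref{RL} forces $h=1$. This proves Theorem \ref{main}(ii).

To prove (iv), note that by \eqref{rec} complex conjugation of the kernel amounts to conjugation of all its arguments and parameters. Under the stated conditions $\Delta^D\ge0$ on $\T^n$. If $\bar t=t$, then $G$ is real and of constant sign. The scalar product of $\cH_n$ is then $\pm\langle f,\bar g\rangle$, and $\overline{\cF_cg}=\cF_{\bar c}\bar g$. If $\bar t=\tilde t$, then $\bar G=G^{-1}$. The scalar product is then $\langle f,G^{-1}\bar g\rangle$, and $\overline{\cF_cg}=G\cF_{\bar c}(G^{-1}\bar g)$ by (K1). In both cases the adjoint of $\cF_c$ is $\cF_{\bar c}$. By (ii), $\cF_c$ is unitary whenever $c^{\pm1}\in\T\setminus\cP$.

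Suppose that a kernel of some rank had a pole at $c_0\in\T$. Take $f,g\ge0$ supported near the orbits of two generic points of the torus. Then $\langle\cF_cf,g\rangle$ is unbounded as $c\to c_0$ along $\T$, which contradicts unitarity. This completes the proof of (iv).

\section{Failure of biorthogonality for other couplings}

Let the bases be incommensurate, let $|t|>1$, and suppose that \eqref{star} fails. Choose $\lambda\in B$ of least modulus with $\lambda^{-1}\notin t\Lambda$. The inverses of $p\lambda$ and $q\lambda$ are not in $t\Lambda$ either. Minimality and regularity therefore give
\begin{equation}\label{lam}
1<|\lambda|<\min(|p|^{-1},|q|^{-1}).
\end{equation}
Let $c^{\pm1}\in\T\setminus\cP$ and $c^2\ne1$, and assume that $X^{(n)}=1$ for some $n\ge2$. By \eqref{XJ} and \eqref{RL}, $X^{(n)}=1$ implies $X^{(n-1)}=1$. So we may take $n=2$. We shall show that the kernel of $X^{(2)}$ cannot vanish away from the diagonal.

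Choose $x^0,y^0\in\T^2$ so that the sixteen points $c^{\pm1}(x_i^0)^{\pm1}$, $c^{\pm1}(y_i^0)^{\pm1}$ are distinct. Let $\cC=\cC^{-1}$ be the unit circle with small indentations at these points, such that $c(x_i^0)^{\pm1}$ and $c^{-1}(y_i^0)^{\pm1}$ lie inside it. For $r<1$ and $(x,y)$ near $(x^0,y^0)$, the kernel of $\cF_{rc}\cF_{r/c}$ can be written as an integral over $\cC^2$. As $r\to1$ it converges uniformly to the holomorphic function
$$
E(x,y)=\int_{\cC^2}K_c(x;z)\,K_{1/c}(y;z)\,\Delta_2(z)\,d\mu(z).
$$
Test the equality $X^{(2)}=1$ on functions supported near the disjoint orbits $Wx^0$ and $Wy^0$. We find that $E$ vanishes on an open subset of $\T^4$, and hence identically.

Fix $x_2=x_2^0$ and $y_2=y_2^0$, and move $x_1,y_1$ slightly outside the circle. Put $\xi=cx_1$ and $\eta=y_1/c$. Flatten the eight indentations belonging to $x_1,y_1$, and call the new contour $\cC_0$. In doing so we cross the poles $\xi^{\pm1}$ and $\eta^{\pm1}$; reciprocal poles contribute equally. The double residues with both variables in $\{\xi^{\pm1}\}$, or both in $\{\eta^{\pm1}\}$, vanish because $\Delta_2=0$ for $z_1=z_2^{\pm1}$. By \eqref{Dfac} and \eqref{res} we obtain
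\begin{equation}\label{four}
0=E_0+E_\xi+E_\eta+E_{\xi\eta}.
\end{equation}
Here $E_0$ is the integral over $\cC_0^2$,
$$
E_\xi=C(x_1^{-1};x_2)\int_{\cC_0}K^{(1)}_c(x_2;z)\,K^{(2)}_{1/c}(y;z,\xi)\,
\frac{\Gamma(t\xi^{-1}z^\pm)}{\Gamma(\xi^{-2},\xi^{-1}z^\pm)}\,\Delta_1(z)\,d\mu(z),
$$
and $E_\eta$ arises from $E_\xi$ by $x\leftrightarrow y$, $c\to1/c$. The last term is, with $w=x_1y_1$,
$$
E_{\xi\eta}=\frac{C(x_1^{-1};x_2)\,K^{(1)}_{1/c}(y_2;\xi)}{\Gamma(\xi^{-2})}\cdot
\frac{C(y_1^{-1};y_2)\,K_c^{(1)}(x_2;\eta)}{\Gamma(\eta^{-2})}\cdot
\frac{\Gamma(w,\,t/w)}{\Gamma(1/w,\,tw)} .
$$

We continue \eqref{four} to the connected domain $U=\{1<|x_1|,|y_1|<|\lambda|\}$, which meets the curve $w=\lambda$. The indentations of $\cC_0$ can be made arbitrarily small. So it suffices to check that no moving pole of an integrand reaches $|z|=1$. For the poles of the kernels and of $1/\Gamma(\xi^{-1}z^\pm)$, this follows from (K2), \eqref{lam} and $|\tilde t|<|pq|$. The function $\Gamma(t\xi^{-1}z^\pm)$ has simple poles at $\xi z^{\pm1}=\lambda'\in t\Lambda$, and these reach the circle only if $1<|\lambda'|<|\lambda|$. In that case $1/\lambda'\in t\Lambda$ by the choice of $\lambda$. By Lemma \ref{poles}(c), the pole is then cancelled by a zero of $K^{(2)}_{1/c}(y;z,\xi)$. The same reasoning applies to $E_\eta$.

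Thus $E_0$, $E_\xi$ and $E_\eta$ are meromorphic in $U$, and their poles come only from factors free of $z$. By (K2), a polar curve of the form $w=\mathrm{const}$ must have $|w|^{\pm1}=|p^jq^k|$ for some $j,k\ge0$. In view of \eqref{lam}, none of these three terms has a pole along $w=\lambda$.

The first two fractions in $E_{\xi\eta}$ are meromorphic functions of $x_1$ alone and of $y_1$ alone. They are not identically zero, since $c^2\ne1$. At $w=\lambda$ the factor $\Gamma(t/w)$ has a pole. The factors $\Gamma(w)$ and $\Gamma(1/w)$ are finite and nonzero by \eqref{lam}. Finally, $\Gamma(t\lambda)$ is finite because $\lambda^{-1}\notin t\Lambda$. So $E_{\xi\eta}$ has a pole along $w=\lambda$, which contradicts \eqref{four}. This proves Theorem \ref{main}(iii).

\section{Continuation away from the unit circle}

In \cite{spi} the parameter corresponding to $c$ is not confined to the unit circle. For holomorphic test functions we can remove this restriction.

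\begin{theorem}\label{annulus}
Let $|pq|<|t|<1$, and let $f,g$ be symmetric and holomorphic on $(\C^*)^n$. Then $c\mapsto\cF_cf\in\cH_n$ continues holomorphically to the annulus $|pq|^{1/2}<|c|<|pq|^{-1/2}$, and there
\begin{equation}\label{pars}
\langle\cF_cf,\cF_{1/c}g\rangle=\langle f,g\rangle .
\end{equation}
For $|pq|^{1/2}<|c|\le1$ the operator $\cF_c$ is injective and has dense range.
\end{theorem}

\begin{proof}
By Lemma \ref{poles}(b), the defining integral is holomorphic for $|pq|^{1/2}<|c|<1$, and \eqref{step} is holomorphic for $|p|^{1/2}<|c|<|q|^{-1/2}$. We integrate by parts once more, with $p$ and $q$ exchanged, and mark this exchange by a tilde.

The function $h=D_{c^*,u}f$ has at most simple poles, on the divisors $z_i^2\in p^\Z$ and $z_iz_j^{\pm1}\in p^\Z$. Being symmetric, it has no pole on $z_i=z_j$. On the tori $|z_1|=\dots=|z_n|$, the remaining poles of $h(p^{1/2}z)$ are cancelled by the factors $\theta(1/z_iz_j;p)$, $i\le j$, of $\tilde\Omega$. So the proof of Lemma \ref{adj} applies to $h$ and the operators $\tilde D$. From \eqref{step} we get
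$$
\tilde\vt_v(x)\,\vt_u(x)\,\cF_cf(x)
=\langle K_{(pq)^{1/2}c}(x;\cdot),\tilde D_{(pq)^{-1/2}/c,\,v}\,h\rangle .
$$
By Lemma \ref{poles}(b), the right side is holomorphic for $1<|c|<|pq|^{-1/2}$ and $x$ near $\T^n$. This gives the continuation.

Relation \eqref{pars} holds on $|c|=1$ by Theorem \ref{main}, and hence in the whole annulus. For $|c|\le1$ it shows that $\cF_c(\cF_{1/c}g)=g$. So the range of $\cF_c$ is dense. Since $\cF_c$ is symmetric for a nondegenerate form, it is injective.
\end{proof}

No larger annulus invariant under $c\to1/c$ is possible. Indeed, $K^{(1)}$ has a pole at $c^2=pq$, and by \eqref{res} so does every $K^{(n)}$. Theorem \ref{annulus} also shows that $\cR(c,d;\bfa)$ is injective with dense range for $|pq|^{1/2}<|c|,|d|<1$ and $|pq|<|a_r|,|t|<1$. In other words, the convergent integrals $R(c,d;\bfa|x,\cdot)$, $x\in\T^n$, are then complete in $\cH_n$.

Two cases are not covered by Theorem \ref{main}. One is that of irregular $t$, where the weight or the kernel may be singular on the torus. The other is that of commensurate bases with $t$ outside the annulus $|pq|<|t|<1$. For non-admissible $t$ we expect that biorthogonality can be restored by adding to the measure terms supported on lower-dimensional tori, on which some of the products $z_i^{\pm1}z_j^{\pm1}$ lie in $B$. We have not determined these terms.

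\end{document}
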